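\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\def\Br{{\mathrm{Br}}}
\def\Spec{{\mathrm{Spec}}}
\def\inv{{\mathrm{inv}}}
\def\AA{{\mathbf{A}}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\et{\mathrm{\acute et}}
\def\ov{\overline}

\title[An explicit conic bundle]{An explicit conic bundle beyond the \'etale Brauer--Manin obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=15pt
\maketitle

\section{Introduction}

A smooth projective variety $X$ over a number field $k$ can fail to have
a $k$-point even though its Brauer--Manin set $X(\AA_k)^{\Br}$ is non-empty,
as Skorobogatov showed in \cite{Sk}. Poonen \cite{P1} proved that the smaller
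\'etale Brauer--Manin set $X(\AA_k)^{\et,\Br}$ does not decide the existence of
$k$-points either. His example is a threefold fibred over a curve with finitely
many rational points; Harpaz and Skorobogatov \cite{HS} then found a surface.
Colliot-Th\'el\`ene, P\'al and Skorobogatov \cite[Thm.~5.6]{CPS} proved that over
a suitable real quadratic field there is even a conic bundle over an elliptic
curve with this property, see also \cite[Thm.~14.3.7]{CS}.

Their conic bundle degenerates over one closed point $P$ of the elliptic curve,
and most of the work goes into showing that the inverse image of $P$ under
every isogeny is irreducible. This is done by Kummer theory and the cohomology
of subgroups of $\mathrm{GL}_2(\Z/n)$. It requires a curve with a large adelic
Galois image, which is certified with the help of a computer, as are the
Mordell--Weil groups involved. The conic bundle itself is obtained from
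Albert's theorem on biquaternion algebras. The later example of Berg and
Nakahara \cite[Thm.~2.3]{BN}, in which the elliptic curve has positive rank,
rests on the same irreducibility theorem.

The aim of this note is to give a short proof of \cite[Thm.~5.6]{CPS} that
uses none of these tools and can be checked by hand. We show in Theorem
\ref{main} that one can take $k=\Q(\sqrt3)$ and the natural smooth
projective model of the surface
$$y^2=x^3-4x+8,\qquad z_0^2+z_1^2=4-9x.$$
As in \cite{CPS}, the origin $O$ is the only $k$-point of the base curve $E$.
The threefolds of \cite[\S3]{CPS} are independent of that theorem and are
not discussed here.

From \cite{CPS} we keep the idea of choosing an adelic point that lies over
$O$ at the finite places and moving it away from $O$ at the real places.
What is new is the way to control Brauer classes on coverings.
Pull back the conic bundle by $[n]:E\to E$. A Brauer class on the resulting
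surface comes from $\Br(k(E))$, and its ramification can be removed at any
\emph{one} closed point of $[n]^{-1}(P)$. Starting at $O$, move along $E(\R)$
and stop at the first point $R$ with a singular fibre; this fibre has a real
point. Our equations have rational coefficients, so we can use the same $R$
at both real places of $k$. If $\sqrt3\notin\Q(R)$, the two copies of $R$ lie
over a single closed point of $E_k$, and the other points of $[n]^{-1}(P)$ play
no role. Thus we only have to keep $\sqrt3$ out of $\Q(R)$, which we do by
computing one $3$-adic ramification index.

Section \ref{prep} contains two standard lemmas on conic bundles.
The arithmetic of $E$ is treated in Section \ref{ec}, and the theorem is
proved in Section \ref{surf}.

\section{Brauer classes and coverings of conic bundles} \label{prep}

In this section $k$ is a field of characteristic zero. By a {\em conic bundle}
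we mean a flat morphism $f:Y\to C$ from a surface to a curve, both smooth,
projective and geometrically integral over $k$, whose geometric fibres are
reduced plane conics.

For a smooth integral $k$-variety $V$, the group $\Br(V)$ is the subgroup of
$\Br(k(V))$ consisting of the classes whose residue
in $H^1(k(S),\Q/\Z)$ vanishes at each point $S$ of codimension $1$
\cite[Thms.~3.5.5, 3.7.3]{CS}. Residues commute with restriction in an
extension of discretely valued fields of ramification index $1$
\cite[\S1.4]{CS}.

The arguments in the next two lemmas are well known, cf.\
\cite[Props.~2.2, 2.3]{CPS}.

\begin{lem} \label{brauer}
Let $f:Y\to C$ be a conic bundle which, in a neighbourhood of a closed point
$Q\in C$, is given by $z_0^2+z_1^2=gz_2^2$ with $g$ a uniformiser at $Q$.
Let $U\subset C$ be the open set consisting of $Q$ and of the points with
smooth fibre. Then for every $\alpha\in\Br(Y)$ there is a $\beta\in\Br(U)$
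such that $\alpha=f^*\beta$ on $f^{-1}(U)$.
\end{lem}
{\em Proof.} Let $K=k(C)$. Over $\ov K$ the generic fibre $Y_K$ becomes $\P^1$,
with Brauer group $0$ and Picard group $\Z$. Since $H^1(K,\Z)=0$, the
Hochschild--Serre spectral sequence shows that $\Br(K)\to\Br(Y_K)$ is
surjective. So $\alpha=f^*\beta$ in $\Br(k(Y))$ for some $\beta\in\Br(K)$.

Let $S\in C$ be a closed point. As $\alpha$ is unramified and the fibre $Y_S$
is reduced, the residue of $\beta$ at $S$ becomes zero over the function field
of any component of $Y_S$, hence already over the algebraic closure of $k(S)$
in that field. If $Y_S$ is smooth, this algebraic closure is $k(S)$, so the
residue is zero. For $S=Q$ it is $k(Q)(\sqrt{-1})$, so the residue is either
zero or the class of $-1$ in $k(Q)^*/k(Q)^{*2}$. The latter is the residue at
$Q$ of the quaternion class $(-1,g)$, which is split by $k(Y)$. After adding
$(-1,g)$ to $\beta$ if necessary, we have $\beta\in\Br(U)$. The classes
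$\alpha$ and $f^*\beta$ agree at the generic point of $f^{-1}(U)$, so they
agree on $f^{-1}(U)$. $\Box$

\medskip

If $f:Y\to E$ is a conic bundle over an elliptic curve and $n\geq1$, we put
$$Y_n=\{(M,R)\in Y\times E\ :\ f(M)=nR\}.$$
The first projection $Y_n\to Y$ is finite and \'etale, and the second projection
$f_n:Y_n\to E$ is a conic bundle, the pullback of $f$ by $[n]$.

\begin{lem} \label{cover}
Let $f:Y\to E$ be a conic bundle over an elliptic curve, and let $Z\to Y$ be
a torsor of a finite $k$-group scheme $G$. Then there is a $Y$-morphism
$Y_n\to Z^\sigma$ for some $n\geq1$ and some twist $Z^\sigma$ of $Z$ by a
cocycle $\sigma\in Z^1(k,G)$.
\end{lem}
{\em Proof.} Since $f$ is proper and flat with connected reduced geometric
fibres, for any geometric fibre $Y_{\bar s}$ the sequence
$\pi_1(Y_{\bar s})\to\pi_1(Y)\to\pi_1(E)\to1$ is exact
\cite[X, Cor.~1.4]{SGA1}. Taking $Y_{\bar s}\simeq\P^1$ we get
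$\pi_1(Y)\cong\pi_1(E)$. So $f^*$ is an equivalence between the categories of
finite \'etale coverings, and $Z=Y\times_E E'$ for a torsor $E'\to E$ of $G$.
Twisting by the class of its fibre over the origin $O$, we may assume that
$E'$ has a $k$-point over $O$. The connected component $C$ of this point is
then an elliptic curve, and $\varphi:C\to E$ is an isogeny. If
$n=\deg\varphi$, the dual isogeny $\hat\varphi:E\to C$ satisfies
$\varphi\circ\hat\varphi=[n]$. The required morphism is
$(M,R)\mapsto(M,\hat\varphi(R))$. $\Box$

\section{The elliptic curve} \label{ec}

From now on $k=\Q(\sqrt3)$, and $E$ is the elliptic curve over $\Q$ given by
$$y^2=x^3-4x+8.$$
The discriminant of this equation is $-2^{10}\cdot23$. Hence $E$ has good
reduction at $3$, and $E(\R)$ is connected. The points of $E$ with $x=4/9$ are
$\pm P_0$, where
$$P_0=\Big(\frac49,\ \frac{10\sqrt{46}}{27}\Big).$$

\subsection{Rational points}

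The following is a classical $2$-descent.

\begin{lem} \label{MW}
We have $E(k)=\{O\}$.
\end{lem}
{\em Proof.} Let $E_d$ be the curve $y^2=x^3-d^2x+d^3$, so that $E=E_2$.
It is enough to show that $E_d(\Q)=\{O\}$ for $d=2$ and $d=6$. Indeed, a point
of $E(k)\setminus\{O\}$ then has trace $O$, so it is of the form $(x,y\sqrt3)$
with $x,y\in\Q$, and $(3x,9y)$ would be a point of $E_6(\Q)$.

Let $\rho$ be the real root of $t^3-t-1$, and let $F=\Q(\rho)\subset\R$.
This polynomial has discriminant $-23$, so the ring of integers of $F$ is
$\Z[\rho]$. It is a principal ideal domain because the Minkowski bound is less
than $2$, and its positive units form an infinite cyclic group by Dirichlet's
theorem. The primes $2$ and $3$ are inert in $F$, as $t^3-t-1$ has no root
modulo either of them. In particular $\xi^2\equiv1\bmod2$ implies
$\xi\equiv1\bmod2$, so that in $\Z[\rho]$
\begin{equation} \label{sq}
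\text{a square congruent to $1$ modulo $2$ is congruent to $1$ modulo $4$.}
\end{equation}
Thus the unit $\varepsilon=\rho^7=1+2\rho+2\rho^2$ is not a square, and every
positive unit is a square or $\varepsilon$ times a square.

Let $(x,y)\in E_d(\Q)$. Write $x=a/e^2$, $y=b/e^3$ with $a,b,e\in\Z$ and
$\gcd(a,e)=1$. The element $\eta=a+de^2\rho$ has norm $b^2\neq0$. A prime
dividing both $a$ and $d$ would be inert and would divide $\eta$ exactly once,
hence $b^2$ exactly three times. So $a$ is prime to $de^2$, and in particular
$\eta\equiv1\bmod 2$. It follows that $de^2$ is invertible in the finite ring
$\Z[\rho]/(\eta)$, so $\rho$ is congruent to a rational integer modulo $\eta$,
and $\Z[\rho]/(\eta)\cong\Z/b^2$. The prime ideals dividing $\eta$ therefore
have degree $1$ and lie over distinct rational primes, and their exponents in
$\eta$ are those of the corresponding primes in $b^2$. Hence $\eta$ is a unit
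times a square. As $\eta$ has positive norm it is positive, so either $\eta$
or $\varepsilon\eta$ is a square. But
$$\varepsilon\eta\equiv a+(de^2+2)\rho+2\rho^2\bmod4$$
is not a square, by (\ref{sq}). So $\eta$ is a square. Now (\ref{sq})
gives $4\mid de^2$, so $e$ is even and $x\notin\Z$.

The map $(x,y)\mapsto x+d\rho$ defines a homomorphism $E_d(\Q)\to F^*/F^{*2}$
with kernel $2E_d(\Q)$, see \cite[\S15]{Ca}. We have shown that it is trivial,
so the finitely generated group $E_d(\Q)$ is finite. By the Nagell--Lutz
theorem its points other than $O$ have integral coordinates, and we have seen
that there are no such points. $\Box$

\subsection{Division points}

The curve $E$ is supersingular at $3$. The calculation below is of the kind
familiar for torsion points of supersingular curves, cf.\ \cite[\S1]{Se}.

\begin{lem} \label{odd}
If $R\in E(\ov\Q)$ and $nR=P_0$ for some $n\geq1$, then $\sqrt3\notin\Q(R)$.
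\end{lem}
{\em Proof.} Embed $\ov\Q$ in $\ov\Q_3$, with the absolute value normalised by
$|3|=1/3$. It suffices to show that $\Q_3(R)/\Q_3$ has odd ramification index.

We first claim that for $S\in E(\ov\Q_3)$ with $3S\neq O$,
\begin{equation} \label{triple}
1<|x(3S)|\leq9\quad\Longrightarrow\quad|x(3S)|=|x(S)|^9.
\end{equation}
Put $s=x(S)$. The triplication formula \cite[Exercise 3.7]{Si} reads
$x(3S)=\phi(s)/\psi(s)^2$, where $\phi$ is a monic polynomial of degree $9$
with coefficients in $\Z$, and
$$\psi(s)=3(s^4-8s^2+32s)-16.$$
If $|s|\leq1$, then $|\psi(s)|=1$ and $|x(3S)|\leq1$. So $|s|>1$, whence
$|\phi(s)|=|s|^9$ and $|\psi(s)+16|=|s|^4/3$. If $|s|^4/3\geq1$, then
$|\psi(s)|\leq|s|^4/3$ and $|x(3S)|\geq9|s|>9$. So $|s|^4/3<1$ and
$|\psi(s)|=1$, which proves (\ref{triple}).

Write $n=3^rm$ with $m$ prime to $3$, and let $L=\Q_3(mR)$. Since
$46\equiv1\bmod3$, the point $3^r(mR)=P_0$ is in $E(\Q_3)$, so
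$[L:\Q_3]\leq\deg\,[3^r]=9^r$. On the other hand $|x(P_0)|=9$, and $r$
applications of (\ref{triple}) give $|x(mR)|=3^{2/9^r}$. Therefore the
ramification index of $L/\Q_3$ is exactly $9^r$. Finally, $[m]$ is finite and
\'etale on the smooth projective model of $E$ over $\Z_3$, so $\Q_3(R)/L$ is
unramified. $\Box$

\section{The surface} \label{surf}

\subsection{Equations}

We use a conic bundle of Ch\^atelet type, as in \cite[\S4]{P1} and
\cite[\S2.2]{BN}. Let $f:X\to E$ be obtained by gluing the two families of
plane conics
$$
\begin{array}{ll}
z_0^2+z_1^2=(4-9x)\,z_2^2 &\quad\text{over } E\setminus\{O\},\\[3pt]
z_0^2+z_1^2=(4-9x)(x/y)^2\,z_3^2 &\quad\text{over } \{O\}\cup\{xy\neq0\}
\end{array}
$$
by means of $z_2=(x/y)z_3$. The function $(4-9x)(x/y)^2$ is regular at $O$,
where it takes the value $-9$. Thus $X$ is a closed subscheme of a
$\P^2$-bundle over $E$, and all fibres of $f$ are geometrically reduced conics.
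The only singular geometric fibres are those over $\pm P_0$. These are simple
zeros of $4-9x$, so $X$ is smooth. Hence $f$ is a conic bundle over $\Q$ in
the sense of Section \ref{prep}.

The fibre $X_O$ is the conic
\begin{equation} \label{conic}
z_0^2+z_1^2+(3z_3)^2=0.
\end{equation}
It has no real points, but it has points in every non-archimedean completion
of $k$. Indeed, a sum of three squares is isotropic over $\Q_p$ for odd $p$,
and over $\Q_2(\sqrt3)$ we have $(\sqrt3)^2+2^2+(\sqrt{-7})^2=0$ with
$\sqrt{-7}\in\Q_2$.

\subsection{The \'etale Brauer--Manin set}

Let $Y$ be a smooth projective variety over $k$. By definition \cite{P1}, an
adelic point of $Y$ is in $Y(\AA_k)^{\et,\Br}$ if, for every torsor $Z\to Y$ of
a finite $k$-group scheme, it lifts to $Z^\sigma(\AA_k)^{\Br}$ for some twist
$Z^\sigma$ of $Z$.

\begin{theo} \label{main}
Let $k=\Q(\sqrt3)$. The surface $Y=X\times_\Q k$ is smooth, projective and
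geometrically integral, the elliptic curve $E_k$ satisfies $E(k)=\{O\}$, and
the surjective morphism $f:Y\to E_k$ has the following properties:

$(i)$ every fibre of $f$ is a conic;

$(ii)$ $f$ is smooth over the complement of one closed point $P\in E_k$, whose
residue field is the totally real biquadratic field $\Q(\sqrt3,\sqrt{46})$;

$(iii)$ $Y(k)=\emptyset$ and $Y(\AA_k)^{\et,\Br}\neq\emptyset$.
\end{theo}
{\em Proof.} Let $P$ be the closed point of $E_k$ given by $x=4/9$. Everything
except $(iii)$ follows from the construction and Lemma \ref{MW}. Since
$E(k)=\{O\}$ and (\ref{conic}) has no real points, $Y(k)$ is empty.

For each finite place $v$ of $k$ pick a $k_v$-point $M_v$ of the fibre over
$O$. For the two real places $v$ we have $Y(k_v)=X(\R)$, and for both of them
we let $M_v$ be the singular point $(0:0:1)$ of the fibre over $P_0\in E(\R)$.
We shall prove that for every $n\geq1$ the adelic point $(M_v)$ lifts to
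$Y_n(\AA_k)^{\Br}$. By Lemma \ref{cover} and the functoriality of the
Brauer--Manin set, this implies $(M_v)\in Y(\AA_k)^{\et,\Br}$.

As $2P_0\neq O$, we can identify the topological group $E(\R)$ with $\R/\Z$ in
such a way that $P_0$ corresponds to a number $\theta$ with $0<\theta<1/2$.
Let $R\in E(\R)$ correspond to $\theta/n$, and let $J=[0,\theta/n]$ be the arc
from $O$ to $R$. Multiplication by $n$ maps $J$ bijectively onto $[0,\theta]$,
which does not contain $-P_0$. So $R$ is the only point of $J$ over which
$f_n:Y_n\to E_k$ has a singular fibre. We lift $(M_v)$ to
$(N_v)\in Y_n(\AA_k)$ by setting
$$N_v=(M_v,O)\ \text{ for $v$ finite},\qquad
N_v=(M_v,R)\ \text{ for $v$ real}.$$

By Lemma \ref{odd} the algebra $\Q(R)\otimes_\Q k$ is a field. In other words,
there is just one closed point $Q$ of $E_k$ above the closed point of $E$
defined by $R$. Hence, for \emph{both} real places $v$, the morphism
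$R:\Spec\,k_v\to E_k$ has image $Q$. Let $U\subset E_k$ be the open set
consisting of $Q$ and of the points over which $f_n$ is smooth. Then
$O\in U(k)$, and $J\subset U(k_v)$ for both real places $v$.

Let $\alpha\in\Br(Y_n)$. Since $[n]$ is \'etale, the function
$g=(4-9x)\circ[n]$ is a uniformiser at $Q$, and Lemma \ref{brauer} provides a
$\beta\in\Br(U)$ such that $\alpha=f_n^*\beta$ on $f_n^{-1}(U)$. For a finite
place $v$ this gives $\alpha(N_v)=\beta(O)$ in $\Br(k_v)$. For a real place
$v$ the evaluation of $\beta$ is locally constant on $U(k_v)$
\cite[Prop.~8.2.9]{P2}, hence constant on $J$, so again
$\alpha(N_v)=\beta(R)=\beta(O)$ in $\Br(k_v)$. The reciprocity law for
$\beta(O)\in\Br(k)$ now yields
$$\sum_v\inv_v\,\alpha(N_v)=\sum_v\inv_v\,\beta(O)=0.$$
Thus $(N_v)\in Y_n(\AA_k)^{\Br}$, as required. $\Box$

\begin{rem}
The same surface $X$ works over infinitely many real quadratic fields.
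Let $\ell\equiv1\bmod4$ be a prime modulo which $t^3-t-1$ is irreducible, for
example $\ell=13$. There are infinitely many such primes by Chebotarev's
theorem, since the splitting field of this polynomial does not contain
$\sqrt{-1}$. Take $k=\Q(\sqrt{3\ell})$. The descent in Lemma \ref{MW} only uses
that $d$ is even and square-free with all its prime factors inert in $F$. So it
applies to $d=6\ell$ and gives $E(k)=\{O\}$. Since $3$ ramifies in $k$, the
proof of Lemma \ref{odd} shows that $k\not\subset\Q(R)$. Since $2$ ramifies in
$k$, and every quadratic extension of $\Q_2$ splits the quaternion algebra
$(-1,-1)$, the conic (\ref{conic}) has points at all finite places of $k$.
The proof of Theorem \ref{main} is then unchanged, with $k(P)=k(\sqrt{46})$.
\end{rem}

\end{document}
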